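\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\TV}[1]{\|#1\|_{TV}}

\title{Limit profiles in the Bernoulli--Laplace model\\ with any number of swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
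We consider the two-urn Bernoulli--Laplace chain in which $k$ balls are exchanged at each step. For two urns of $n$ balls and equally many balls of each color, we compute the total variation distance to stationarity up to an error $O(1/n)$, uniformly over $1\le k\le n-1$ and all times $t\ge2$. This determines the mixing time and shows that cutoff fails only when $|k-n/2|$ is of order $n^{3/4},n^{5/6},n^{7/8},\dots$ along a subsequence. For arbitrary urn sizes and color counts we obtain a single formula for the distance, with an error of optimal order and no condition on the parameters. For equal urns and colors we also find the separation, uniform and chi-square profiles for every $k$.
\end{abstract}

\section{Introduction}

In the \emph{$(n,k)$-Bernoulli--Laplace model}, $n$ red and $n$ white balls are divided between a left and a right urn, with $n$ balls in each. A step consists of drawing $k$ balls uniformly from each urn and exchanging the two samples. The number $X_t$ of red balls in the left urn after $t$ steps is a Markov chain. Alameda, Bang, Brennan, Herzog, Kritschgau and Sprangel~\cite{ABBHKS} located its mixing time to within $O(\log\log n)$ steps when $k/n$ converges quickly enough to a limit in $(0,1/2)$. Our aim is to compute the distance to stationarity itself, for every $k$, and then for urns and colors of arbitrary sizes.

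The model also describes a way of mixing a deck too large to hold: split it into two piles, shuffle each pile thoroughly, stack the piles and cut off $k$ cards~\cite{NW}. Our results say how the number of rounds needed depends on the depth of the cut, including cuts at or near the most efficient depth $k=n/2$.

\subsection{Preliminaries}

In the \emph{general model} there are $N$ balls, $r$ of them red. The left urn holds $m$ balls, the right urn holds $m'=N-m$, and $k$ balls from each are exchanged per step. After renaming urns and colors we may assume $1\le m,r\le N/2$ and $1\le k\le m$. We leave out the case $k=m=N/2$, in which the urns simply trade contents. Put
\begin{equation}\label{eq:par}
a=\min(m,r),\qquad p=\frac{\max(m,r)}{N},\qquad \theta=1-\frac km-\frac k{m'} .
\end{equation}
The chain lives on $\calx=\{0,\dots,a\}$. It is reversible with respect to the hypergeometric law $\pi(x)=\binom rx\binom{N-r}{m-x}/\binom Nm$, whose mean and variance are
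\[
\mu=ap,\qquad \sigma^2=\mu(1-p)\frac{N-a}{N-1}.
\]
The $(n,k)$-model is the case $N=2n$, $m=r=n$, and there $\theta=1-2k/n$.

Write $p_t(x,y)=\PP_x\{X_t=y\}$, let $P_t(x,\cdot)$ be the corresponding measure, and set
\[
d(t)=\max_{x}\TV{P_t(x,\cdot)-\pi},\qquad \tmix(\epsilon)=\min\{t:d(t)\le\epsilon\}.
\]
A sequence of chains has \emph{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all $\epsilon\in(0,1)$. The separation and uniform distances are
\[
\mathrm{sep}(t)=\max_{x,y}\Big(1-\frac{p_t(x,y)}{\pi(y)}\Big),\qquad d_\infty(t)=\max_{x,y}\Big|\frac{p_t(x,y)}{\pi(y)}-1\Big| .
\]
By reversibility, the worst-case chi-square distance at time $t$ equals $d_\infty(2t)$. We write $\Nor(z,w)$ for the normal law with mean $z$ and variance $w$, $\Poi(\alpha)$ for the Poisson law with mean $\alpha$, and $\phi,\Phi$ for the standard normal density and distribution function. For $z\ge0$ let
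\[
\Lambda(z)=\TV{\Nor(z,1)-\Nor(0,1)}=2\Phi(z/2)-1 .
\]
The letter $c$ denotes a positive absolute constant that may change from line to line. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless a dependence is indicated.

\subsection{Previous results and statement of the main results}

For $k=1$, cutoff was proved by Diaconis and Shahshahani~\cite{DS}; for separation see~\cite{DLS,DSC}. Olesker-Taylor and Schmid~\cite{OTS} found the total variation profile for single swaps in continuous time with $m=r$. It is of Gaussian, Poisson or Gumbel type according to the size of $m/\sqrt N$. Models with several urns, in which at most one ball leaves each urn at a time, are treated in~\cite{GHS,GP,Shen}.

The study of $k>1$ began with the general bounds of Nestoridi and White~\cite{NW}. Eskenazis and Nestoridi~\cite{EN} proved cutoff for $k=o(n)$, with window $(n/k)\log\log n$, and asked what happens when $k/n\to\lambda\in(0,1/2)$. The answer in~\cite{ABBHKS} is that, if also $k/n-\lambda=o(1/\log n)$, then for large $n$
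\begin{equation}\label{eq:old}
t_n-c(\epsilon)\le\tmix(\epsilon)\le t_n+3\lambda^{-1}\log\log n+1,\qquad t_n=\frac{\log n}{2|\log(1-2\lambda)|}.
\end{equation}
The strongest later result that we know is due to Griffin, Hall, Hebner, Herzog, Selyuzhitsky, Wong and Wright~\cite{G}. In the general model they show that $\tmix(\epsilon)$ stays within a bounded distance of $\log N/(2\log(1/|\theta|))$, provided that $k/N$, $m/N$, $r/N$ have positive limits and $|\theta|$ has a limit in $(0,1)$. If instead $\theta=O(N^{-1/2})$, they show that the mixing time is bounded. The case $k=m=r$ corresponds to random walk on a Kneser graph, for which cutoff was proved in~\cite{PS}. None of these papers identifies a profile for $k>1$.

Our first result is a two-term expansion valid for all $k$.

\begin{Theorem}\label{thm:main}
In the $(n,k)$-model, let $1\le k\le n-1$ and $t\ge2$, and put
\[
z=\sqrt{2n}\,|\theta|^t,\qquad \eta=t(1-\theta^2)\theta^{2t-2}.
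\]
Then, with an absolute implied constant,
\begin{equation}\label{eq:main}
d(t)=\Lambda(z)+\tfrac14\,\eta\,z\,\phi(z/2)+O(1/n).
\end{equation}
\end{Theorem}

Maximizing $t(1-\theta^2)|\theta|^{t-2}$ over $\theta$ gives
\begin{equation}\label{eq:eta}
\eta\le2|\theta|^t .
\end{equation}
So $d(t)=\Lambda(z)+O(n^{-1/2})$ always. This error is attained when $t=2$ and $|\theta|\asymp n^{-1/4}$. When $|\theta|$ is bounded away from $0$ and $z\asymp1$, the difference $d(t)-\Lambda(z)$ has exact order $(\log n)/n$.

\begin{Corollary}\label{cor:main}
Let $k=k(n)\in\{1,\dots,n-1\}$ be any sequence. Put $z_\epsilon=\Lambda^{-1}(\epsilon)$ and $T_n(z)=\log(\sqrt{2n}/z)/\log(1/|\theta|)$, with $T_n=0$ if $\theta=0$.
\begin{itemize}
\item[(a)] For each $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, for all large $n$,
\[
\max\big\{2,\lceil T_n(z_\epsilon+C_\epsilon n^{-1/2})\rceil\big\}\le\tmix(\epsilon)\le\max\big\{2,\lceil T_n(z_\epsilon-C_\epsilon n^{-1/2})\rceil\big\}.
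\]
\item[(b)] Cutoff fails if and only if, for some integer $j\ge2$, the sequence $|k-n/2|/n^{1-1/(2j)}$ has a limit point in $(0,\infty)$.
\end{itemize}
\end{Corollary}

In particular, under the hypotheses of~\eqref{eq:old},
\[
\tmix(\epsilon)=\Big\lceil t_n+\frac{\log(\sqrt2/z_\epsilon)}{|\log(1-2\lambda)|}+o(1)\Big\rceil .
\]

In the general model the profile need not be Gaussian, but one formula covers every regime. Define
\[
\Psi(h)=\TV{\Poi\big((\sigma^2+h)_+\big)-\Poi(\sigma^2)} .
\]

\begin{Theorem}\label{thm:general}
For all $N,m,r,k$ and all $t\ge2$,
\begin{equation}\label{eq:general}
d(t)=\Psi\big(\theta^t(a-\mu)\big)+O(a^{-1/2}),
\end{equation}
with an absolute implied constant. The order of the error cannot be improved.
\end{Theorem}

\begin{Corollary}\label{cor:general}
In the general model, put $S=\max(1,\sigma)$.
\begin{itemize}
\item[(a)] For $t\ge2$ we have $d(t)=\Lambda\big(|\theta|^t(a-\mu)/\sigma\big)+O(1/\sigma)$.
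\item[(b)] If $a\to\infty$ and $\sigma^2\to\nu\in[0,\infty)$, then $d(t)=\TV{\Poi(\nu+a|\theta|^t)-\Poi(\nu)}+o(1)$ uniformly in $t\ge2$. For $\nu=0$ the main term is $1-\exp(-a|\theta|^t)$.
\item[(c)] A sequence of models with $\tmix(1/4)\to\infty$ has cutoff if and only if $a\to\infty$. In that case
\begin{equation}\label{eq:tgen}
\tmix(\epsilon)=\frac{\log(a/S)+O_\epsilon(1)}{\log(1/|\theta|)}+O(1).
\end{equation}
\end{itemize}
\end{Corollary}

Thus the three profiles of~\cite{OTS} govern the model for every $k$, and also when $m\ne r$. Our last result concerns the stronger distances, which we treat only for equal urns and colors.

\begin{Theorem}\label{thm:strong}
In the $(n,k)$-model, let $1\le k\le n-1$ and $t\ge3$ depend on $n$ in such a way that $2n|\theta|^t\to L\in[0,\infty]$. Then
\[
\mathrm{sep}(t)\to1-e^{-L}\qquad\text{and}\qquad d_\infty(t)\to e^L-1 .
\]
If $L<\infty$, then uniformly in $x,y\in\calx$,
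\begin{equation}\label{eq:kernel}
\frac{p_t(x,y)}{\pi(y)}=\exp\Big(2n\theta^t\Big(1-\frac{2x}n\Big)\Big(1-\frac{2y}n\Big)\Big)+o(1).
\end{equation}
\end{Theorem}

So when the mixing time diverges, the separation and uniform distances have cutoff at twice the total variation mixing time. The chi-square distance at time $t\ge2$ tends to $e^{z^2}-1$ whenever $\sqrt{2n}|\theta|^t\to z$.

\begin{Remark}
The restrictions on $t$ are needed. In the $(n,k)$-model $X_1=k$ if $X_0=0$, so
\begin{equation}\label{eq:t1}
d(1)\ge1-\pi(k)=1-O(n^{-1/2}),
\end{equation}
even when $\theta=0$. Similarly, for $k=\lfloor n/2\rfloor-1$ we have $p_2(0,n)=0$, so $\mathrm{sep}(2)=1$ although $2n\theta^2\to0$.
\end{Remark}

\section{Proof outline}

The upper bounds in~\cite{EN,ABBHKS,G} come from coupling two copies of the chain. We instead approximate the law of one copy. There are four steps.

\medskip
\textbf{Step 1}. From any starting state and at any time, $X_t$ is distributed as a sum of independent Bernoulli variables. This is an instance of the theory of strongly Rayleigh measures of Borcea, Br\"and\'en and Liggett~\cite{BBL}. Liggett~\cite{Lig} used that theory to prove limit theorems for the exclusion process, and it has since been applied to cutoff for exclusion processes~\cite{Sal,Chen}. We give a direct proof.

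\textbf{Step 2}. Such a sum is close to a normal or a translated Poisson law, with an error controlled by its first few cumulants. Approximations of this kind are classical; see~\cite{BC,Rol} for the translated Poisson law. We prove versions with exponential weights, which make the final errors uniform in time.

\textbf{Step 3}. The cumulants of $X_t$ are computed from the eigenfunctions of degree at most three. This gives Theorem~\ref{thm:main} in Section~\ref{sec:equal} and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\textbf{Step 4}. Theorem~\ref{thm:strong} requires a bound on all the eigenvalues. In Section~\ref{sec:strong} we observe that they are the normalized coefficients of a real-rooted polynomial, namely a Walsh (or finite free) convolution~\cite{MSS}. An argument of Gopalan and Yehudayoff~\cite{GY}, in the form given by Tao~\cite[Section~2]{Tao}, then bounds every eigenvalue in terms of the first two.

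\section{Reduction to Bernoulli sums}

A \emph{Bernoulli sum} is a random variable distributed as a finite sum of independent Bernoulli variables, whose parameters $p_i\in[0,1]$ may differ. Its mean $M$ and variance $V$ satisfy $M-V=\sum p_i^2\ge0$.

\subsection{Auxiliary lemmata}

The two lemmas below are proved in Section~\ref{sec:aux}. Let $A\subset\{1,\dots,m\}$ and $B\subset\{1,\dots,m'\}$ be independent uniform $k$-subsets, and put
\[
w_i=1-\one_A(i)-\one_B(i),\qquad u=k/m,\qquad v=k/m' .
\]
Let $f_j$, $0\le j\le a$, be the orthogonal polynomial of degree $j$ for $\pi$, normalized by $f_j(0)=1$. These are Hahn polynomials, and they do not depend on $k$. The first lemma is a form of the known diagonalization of the chain~\cite{DS,NW}.

\begin{Lemma}\label{lem:spec}
Let $a\ge2$ and $0\le k\le m$. Then $f_j$ is an eigenfunction of the chain with eigenvalue $\theta_j=\E[w_1\cdots w_j]$. In particular
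\[
\theta_1=\theta,\qquad\theta_2=\theta^2-\delta,\qquad\text{where}\quad\delta=\frac{u(1-u)}{m-1}+\frac{v(1-v)}{m'-1}.
\]
In the $(n,k)$-model, $\theta_j=f_j(k)$ and $\delta=(1-\theta^2)/(2n-2)$.
\end{Lemma}

\begin{Lemma}\label{lem:local}
Let $U$ be a Bernoulli sum or a Poisson variable, with mean $M$, variance $V$ and third cumulant $\kappa$.
\begin{itemize}
\item[(i)] If $R\ge\max(1,\sqrt V)$, then $\PP\{|U-M|\ge y\}\le2e^{1-y/R}$ for $y\ge0$.
\end{itemize}
Now let $W>0$ and $R=\sqrt{1+W}$, and suppose $|V-W|\le R^2/2$. Put $b(y)=R^{-1}e^{-|y-M|/(4R)}$. The following hold for all integers $y$.
\begin{itemize}
\item[(ii)] If $W\ge1$ and $g$ is the density of $\Nor(M,W)$, then
\[
|\PP\{U=y\}-g(y)|\lesssim\Big(\frac{|V-W|}{R^2}+\frac{|\kappa|}{R^3}+\frac1{R^2}\Big)b(y).
\]
\item[(iii)] If $U$ is a Bernoulli sum, $\ell=M-W$ is an integer and $Z\sim\Poi(W)$, then
\[
|\PP\{U=y\}-\PP\{\ell+Z=y\}|\lesssim\Big(\frac{|V-W|}{R^2}+\frac{M-V}{R^3}\Big)b(y).
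\]
\end{itemize}
\end{Lemma}

If $U$ and $U_0$ both satisfy the hypothesis of (i) with the same $R$, and their means differ by $h$, then splitting the line halfway between the means gives
\begin{equation}\label{eq:far}
\TV{\mathcal L(U)-\mathcal L(U_0)}\ge1-11e^{-|h|/(2R)},
\end{equation}
where $\mathcal L$ denotes the law.

\subsection{The law of the chain}

Let $\HH$ be the open upper half-plane. We use the Grace--Walsh--Szeg\H{o} theorem~\cite{RS} in the following form. \emph{If a polynomial $G(z_1,\dots,z_\ell)$ is symmetric and has degree at most one in each variable, then for all $z_1,\dots,z_\ell\in\HH$ there is $z\in\HH$ with $G(z_1,\dots,z_\ell)=G(z,\dots,z)$.}

\begin{Proposition}\label{prop:bern}
In the general model, $\pi$ and all the measures $P_t(x,\cdot)$ are laws of Bernoulli sums.
\end{Proposition}

\begin{proof}
We show by induction that $F_t(z,w)=\E_x[z^{X_t}w^{r-X_t}]$ has no zero in $\HH^2$. This is clear for $t=0$. Give the left urn $m$ positions, with variables $z_1,\dots,z_m$, and the right urn $m'$ positions, with variables $w_1,\dots,w_{m'}$. At time $t$, arrange the balls of each urn uniformly in its positions, and let $G$ be the expected product of the variables at the red positions.

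The polynomial $G$ has degree at most one in each variable and is symmetric in each of the two groups. It reduces to $F_t(z,w)$ when all $z_i=z$ and all $w_i=w$. Applying the Grace--Walsh--Szeg\H{o} theorem to each group in turn shows that $G$ has no zero in $\HH^N$. Exchanging the contents of the first $k$ positions of the two urns performs one step of the chain. Hence $F_{t+1}(z,w)$ is a value of $G$ at a point all of whose coordinates are $z$ or $w$. This completes the induction.

The ratios $z/w$ with $z,w\in\HH$ fill $\mathbf C\setminus(-\infty,0]$. So the zeros of $\E_xz^{X_t}$ lie in $(-\infty,0]$, and this polynomial factors as $\prod_i(1-p_i+p_iz)$ with $p_i\in[0,1]$. For $\pi$, arrange all $N$ balls uniformly. Then $G$ is symmetric in all variables and equals $z^r$ on the diagonal, and the same conclusion follows.
\end{proof}

\subsection{Comparison with normal laws}

We use the identity $1-\TV{P-Q}=\sum_y\min(P(y),Q(y))$, together with the following inequality for numbers $P,Q'\ge0$ and $P'>0$:
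\begin{equation}\label{eq:min}
|\min(P,Q')-\min(P',Q')|\le|P-P'|\min(1,Q'/P').
\end{equation}
It is clear if $P'\le Q'$. Otherwise the left side is $(Q'-P)_+$, which is at most $(Q'-PQ'/P')_+$.

\begin{Proposition}\label{prop:normal}
Let each of $U,U_0$ be a Bernoulli sum or a Poisson variable. Denote their means by $M,M_0$, their variances by $V,\sigma^2$ and their third cumulants by $\kappa,\kappa_0$. Suppose that $\sigma\ge2$, $w\in[1/2,1]$ and $|V/\sigma^2-w|\le1/4$, and put $z=|M-M_0|/\sigma$. Then
\[
\Big|\TV{\mathcal L(U)-\mathcal L(U_0)}-\TV{\Nor(z,w)-\Nor(0,1)}\Big|\lesssim\frac1{\sigma^2}+\frac{|\kappa_0|}{\sigma^3}+e^{-cz}\Big(\Big|\frac V{\sigma^2}-w\Big|+\frac{|\kappa|}{\sigma^3}\Big).
\]
\end{Proposition}

\begin{proof}
Let $P,Q$ be the mass functions of $U,U_0$, and let $P',Q'$ be the densities of $\Nor(M,w\sigma^2)$ and $\Nor(M_0,\sigma^2)$. By Lemma~\ref{lem:local}(ii), replacing $Q$ by $Q'$ changes $\sum\min(P,Q)$ by $O(\sigma^{-2}+|\kappa_0|\sigma^{-3})$.

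Next replace $P$ by $P'$, using~\eqref{eq:min} and Lemma~\ref{lem:local}(ii) with $W=w\sigma^2$. For $|y-M|\le z\sigma/4$ we have $Q'(y)/P'(y)\le e^{-7z^2/32}$, and the sum of $b(y)$ over the other $y$ is $O(e^{-cz})$. So this replacement costs
\[
O\big(e^{-cz}(|V/\sigma^2-w|+|\kappa|\sigma^{-3}+\sigma^{-2})\big).
\]

Finally, $\min(P',Q')$ is continuous and has at most two corners, and its derivative has total variation $O(\sigma^{-2})$. By the trapezoidal rule, its sum over the integers differs from its integral by $O(\sigma^{-2})$. The integral is $1-\TV{\Nor(z,w)-\Nor(0,1)}$.
\end{proof}

\section{Equal urns and colors}\label{sec:equal}

The second term of~\eqref{eq:main} arises because the variance of $X_t$ is slightly smaller than $\sigma^2$. We first compute the effect of such a deficit on normal laws.

\begin{Lemma}\label{lem:gauss}
Let $z\ge0$, $0<\varepsilon\le1$ and $0\le\eta\le\min(1/2,\varepsilon z)$. Then
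\[
\TV{\Nor(z,1-\eta)-\Nor(0,1)}=\Lambda(z)+\tfrac14\eta z\phi(z/2)+O(\varepsilon^2).
\]
\end{Lemma}

\begin{proof}
We may assume $\eta>0$. Put $w=1-\eta$, let $g$ be the density of $\Nor(z,w)$, and let $\Gamma(s)=\Phi(s)-\Phi((s-z)/\sqrt w)$. The function $l=\log(g/\phi)$ is a concave quadratic with vertex at $z/\eta$. It is positive on an interval $(s_1,s_2)$, and the distance in question is $\Gamma(s_1)-\Gamma(s_2)$. Since $s_2\ge z/\eta$, both $s_2$ and $s_2-z$ are at least $1/(2\varepsilon)$. Hence $\Gamma(s_2)=O(\varepsilon^2)$.

Let $s_0=z/(1+\sqrt w)\in[z/2,z]$. Then $\Gamma(s_0)=2\Phi(s_0)-1$, $l(s_0)=-\frac12\log w\in(0,\eta]$ and $l'(s_0)\ge z$. By concavity, $0\le s_0-s_1\le\eta/z\le\varepsilon$. On $[s_1,s_0]$ we have
\[
0\le g-\phi\le lg\le\eta g(s_0)\le\sqrt2\,\varepsilon z\phi(z/2)\lesssim\varepsilon .
\]
Therefore $\Gamma(s_1)=2\Phi(s_0)-1+O(\varepsilon^2)$. Now $s_0=z/2+z\eta/8+O(z\eta^2)$, and Taylor's formula at $z/2$ gives the claim with a further error $O(\eta^2(z+z^3)\phi(z/2))=O(\varepsilon^2)$.
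\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. By Lemma~\ref{lem:spec}, the kernels for different values of $k$ commute. One step with $x$ swaps leads from $0$ to $x$, so $P_t(x,\cdot)$ is the image of $P_t(0,\cdot)$ under a kernel that preserves $\pi$. Hence $d(t)=\TV{P_t(0,\cdot)-\pi}$, and we take $X_0=0$.

Write $f=f_1$, so that $f(x)=1-2x/n$, and put
\[
s=\E_\pi f^2=\frac{4\sigma^2}{n^2}=\frac1{2n-1},\qquad s'=\frac{\E_\pi f^4}{\E_\pi f^2}.
\]
The fourth cumulant of a Bernoulli sum is at most its variance in absolute value. Applied to $\pi$, this gives $s'=3s+O(n^{-2})$. Since $\pi$ is symmetric about $n/2$,
\[
f_2=\frac{f^2-s}{1-s},\qquad f_3=\frac{f^3-s'f}{1-s'} .
\]
For $\alpha\in[0,1/4]$ define $q=q(\alpha)=(\theta^2-\alpha)/(1-\alpha)$ and $G(\alpha)=\alpha+(1-\alpha)q^t$. As $\E_0f_j(X_t)=f_j(k)^t$, we obtain
\[
\E_0f(X_t)=\theta^t,\qquad\E_0f(X_t)^2=G(s),\qquad\E_0f(X_t)^3=\theta^tG(s'),
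\]
and $G(0)=\theta^{2t}$. Differentiation gives
\[
G'=1-q^t-t(1-q)q^{t-1},\qquad G''=\frac{t(t-1)(1-q)^2q^{t-2}}{1-\alpha}.
\]
Since $q\in[-1/3,1]$, both derivatives are bounded by an absolute constant for all $t\ge2$. The variance $V$ and third cumulant $\kappa$ of $X_t$ therefore satisfy
\begin{align}
\frac V{\sigma^2}&=\frac{G(s)-G(0)}s=1-\theta^{2t}-\eta+O(1/n),\label{eq:V}\\
\frac{|\kappa|}{\sigma^3}&=s^{-3/2}|\theta|^t\,\big|G(s')-3G(s)+2G(0)\big|\lesssim\frac{|\theta|^t}{\sqrt n}.\label{eq:kappa}
\end{align}

The means of $X_t$ and $\pi$ differ by $z'\sigma$, where $z'=\sqrt{2n-1}\,|\theta|^t$. Replacing $z$ by $z'$ changes the right side of~\eqref{eq:main} by $O(1/n)$, so it is enough to prove the formula with $z'$. If $z'>n^{1/4}$, both sides are $1-O(1/n)$ by~\eqref{eq:far} with $R=\sqrt n$.

If $z'\le n^{1/4}$, then $\eta\le2n^{-1/4}$ by~\eqref{eq:eta}. Apply Proposition~\ref{prop:normal} with $w=1-\eta$ and $\kappa_0=0$. By~\eqref{eq:V} and~\eqref{eq:kappa},
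\[
\big|d(t)-\TV{\Nor(z',1-\eta)-\Nor(0,1)}\big|\lesssim\frac1n+e^{-cz'}\,\frac{1+z'^2}n\lesssim\frac1n .
\]
By~\eqref{eq:eta} again, Lemma~\ref{lem:gauss} applies with $\varepsilon=2/\sqrt{2n-1}$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from~\eqref{eq:t1}, the estimate $d(t)=\Lambda(z)+O(n^{-1/2})$ for $t\ge2$, and $\Lambda'>0$.

The condition in (b) says that $\sqrt{2n}|\theta|^j$ has a limit point $z\in(0,\infty)$. Along a subsequence realizing it, $\theta\to0$, and so $d(j-1)\to1$, $d(j)\to\Lambda(z)$ and $d(j+1)\to0$. For small $\epsilon$ the ratio $\tmix(\epsilon)/\tmix(1-\epsilon)$ then tends to $(j+1)/j$.

Suppose that there is no such limit point. Every subsequence has a further subsequence along which $T_n(1)$ tends to infinity or stays bounded. In the first case $\tmix(\epsilon)\sim T_n(1)$ for all $\epsilon$, by (a). In the second we may also assume that, for each $j\ge2$, $\sqrt{2n}|\theta|^j$ tends to $0$ or to $\infty$. Then for every $\epsilon$, $\tmix(\epsilon)$ is eventually the least $j\ge2$ for which the limit is $0$. In both cases the ratio tends to $1$.
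\end{proof}

\section{Arbitrary urns and colors}\label{sec:general}

Recall that $S=\max(1,\sigma)$. The definitions give
\begin{equation}\label{eq:basic}
\frac\mu4\le\sigma^2\le\mu,\qquad\mu-\sigma^2\le2p\mu=\frac{2\mu^2}a,\qquad S\le\sqrt a,\qquad p\le\frac{4S}{\sqrt a}.
\end{equation}
Also $\theta\ge-v\ge-2m/N\ge-2p$. For a starting state $x$, put $h_x=\theta^t(x-\mu)$, so that $\E_xX_t=\mu+h_x$. The range of times that matters is
\begin{equation}\label{eq:near}
t\ge2\qquad\text{and}\qquad|\theta|^t\le a^{-3/4}S .
\end{equation}

\subsection{The variance}

\begin{Lemma}\label{lem:var}
Suppose that $a$ is large and~\eqref{eq:near} holds. Let $x\in\calx$, $h=h_x$ and $V=\mathrm{Var}_xX_t$. Then
\[
h\ge-\sigma^2/2\qquad\text{and}\qquad|V-\sigma^2-h|\lesssim a^{-1/2}(S^2+h^2).
\]
\end{Lemma}

\begin{proof}
We have $|\theta|^t\le a^{-1/4}$. If $\theta^t\ge0$, then $h\ge-a^{-1/4}\mu$. Otherwise $|\theta|\le2p$, so $h\ge-a|\theta|^t\ge-2\mu|\theta|^{t-1}\ge-2a^{-1/8}\mu$. The first claim follows from~\eqref{eq:basic}.

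Put $\rho=S/a$. Since $\sigma^2\ge ap/4\ge a^2/(4N)$, we have $\max(1/a,1/(2\sqrt N))\le\rho\le a^{-1/2}$. The main point is the estimate
\begin{equation}\label{eq:th2}
|\theta_2^t-\theta^{2t}|\lesssim a^{-1/2}(\rho^2+\theta^{2t}).
\end{equation}
To prove it, note that $1-|\theta|=\min(u+v,2-u-v)$ is at least $u(1-u)$ and at least $v(1-v)$. Also $u(1-u)\le1-u=\theta+v\le|\theta|+2m/N$. Using the first bound on $u(1-u)$ when $|\theta|\ge1/2$, and the second otherwise, we get
\begin{equation}\label{eq:delta}
\delta\lesssim(1-|\theta|)\Big(\frac{|\theta|}a+\frac1N\Big).
\end{equation}

Suppose first that $|\theta|\le\rho^{1/4}$, and let $\vartheta=\max(|\theta|,\sqrt\rho)$. Since $1/a\le a^{-1/2}\sqrt\rho$ and $1/N\le2a^{-1/2}\rho$, \eqref{eq:delta} gives $\delta\lesssim a^{-1/2}\vartheta^2$. So $|\theta_2|\le\vartheta^2$, and
\[
|\theta_2^t-\theta^{2t}|\le t\delta\vartheta^{2t-2}\lesssim a^{-1/2}t\vartheta^{2t}.
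\]
For $t\le3$ use $\vartheta^{2t}\le\theta^{2t}+\rho^2$. For $t\ge4$ use $t\vartheta^{2t}\le t\rho^{t/2}\lesssim\rho^2$.

Suppose next that $|\theta|>\rho^{1/4}$. Then~\eqref{eq:delta} gives $\delta\lesssim a^{-3/4}(1-|\theta|)\theta^2$. So $0\le\theta_2\le\theta^2$, and
\[
|\theta_2^t-\theta^{2t}|\le t\delta\theta^{2t-2}\lesssim a^{-3/4}\theta^{2t}\log(|\theta|^{-t})\le a^{-3/4}(\theta^{2t}+a^{-2})\log a .
\]
The last step follows by considering $|\theta|^t\ge1/a$ and $|\theta|^t<1/a$ separately. This proves~\eqref{eq:th2}.

Now let $y=x-\mu$. The third central moment of the hypergeometric law $\pi$ is $\gamma\sigma^2$, where
\[
\gamma=\frac{(N-2m)(N-2r)}{N(N-2)}\in[(1-2p)^2,1].
\]
Hence $y^2-\gamma y-\sigma^2$ is a multiple of $f_2(x)$, and Lemma~\ref{lem:spec} yields
\[
V-\sigma^2-h=-(1-\gamma)h+(\theta_2^t-\theta^{2t})y^2-\theta_2^t(\gamma y+\sigma^2).
\]
The first term is $O(p|h|)=O(a^{-1/2}S|h|)$. The second is $O(a^{-1/2}(S^2+h^2))$, by~\eqref{eq:th2} and $|y|\le a$. By~\eqref{eq:th2} and~\eqref{eq:near}, the third is bounded by a constant times
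\[
(\theta^{2t}+a^{-1/2}\rho^2)(|y|+\sigma^2)\le a^{-3/4}S|h|+a^{-1/2}S^2+2a^{-3/2}S^2.\qedhere
\]
\end{proof}

\subsection{Comparison with Poisson laws}

Write $\Theta(\alpha,\beta)=\TV{\Poi(\alpha)-\Poi(\beta)}$.

\begin{Lemma}\label{lem:psi}
The function $\Psi$ has the following properties.
\begin{itemize}
\item[(i)] It is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$.
\item[(ii)] If $0\le g\le\sigma^2/2$, then $\Psi(g)\le\Psi(-g)\le\Psi(2g)$.
\item[(iii)] $\Psi(h)=\Lambda(|h|/\sigma)+O(1/\sigma)$ for all real $h$.
\item[(iv)] If $h\ge-\sigma^2/2$ and $\Delta\ge0$, then $|\Theta(\sigma^2+\Delta+h,\sigma^2+\Delta)-\Psi(h)|\lesssim\Delta/S^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $q_\alpha$ be the mass function of $\Poi(\alpha)$. For $\alpha<\beta$ the difference $q_\alpha-q_\beta$ changes sign once, so
\begin{equation}\label{eq:Theta}
\Theta(\alpha,\beta)=\max_{j\ge0}\sum_{i\le j}\big(q_\alpha(i)-q_\beta(i)\big)=\max_{j\ge0}\int_\alpha^\beta q_s(j)\,ds .
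\end{equation}
This gives (i).

Adding an independent $\Poi(g)$ variable to both laws shows that $\Psi(g)\le\Psi(-g)$. Thinning both laws by the factor $\sigma^2/(\sigma^2+2g)$ shows that $\Psi(2g)\ge\Psi(-2g\sigma^2/(\sigma^2+2g))$, which is at least $\Psi(-g)$ by (i). This gives (ii).

In (iii) we may assume $\sigma\ge2$. For $|h|\le\sigma^2/4$, apply Proposition~\ref{prop:normal} with $w=1$. For larger $|h|$, use (i) and $\Lambda(\sigma/4)=1-O(1/\sigma)$.

For (iv), the function $s\mapsto\Theta(\alpha+s,\beta+s)$ is Lipschitz. By~\eqref{eq:Theta}, its derivative, where it exists, equals $q_{\beta+s}(j)-q_{\alpha+s}(j)$ for a maximizing $j$. The difference $q_{\beta+s}-q_{\alpha+s}$ is at most $0$ at $j$ and at least $0$ at $j+1$. So the derivative is at most
\[
|q_{\alpha+s}(j+1)-q_{\alpha+s}(j)|+|q_{\beta+s}(j+1)-q_{\beta+s}(j)|
\]
in absolute value. Fourier inversion gives $|q_\alpha(j+1)-q_\alpha(j)|\le\int_{-\pi}^\pi|\tau|e^{-\alpha(1-\cos\tau)}d\tau\lesssim1/(1+\alpha)$. In (iv) both means are at least $\sigma^2/2$, so the derivative is $O(S^{-2})$.
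\end{proof}

\begin{Proposition}\label{prop:poisson}
Let $a$ be large, $x\in\calx$, $h=h_x$ and $z=|h|/S$. If $z>(\log a)^3$ or~\eqref{eq:near} holds, then
\[
\TV{P_t(x,\cdot)-\pi}=\Psi(h)+O(a^{-1/2}).
\]
In the first case, moreover, $\Psi(h)=1-O(1/a)$.
\end{Proposition}

\begin{proof}
Let $M=\mu+h$ and $V=\mathrm{Var}_xX_t$. Suppose first that $z>(\log a)^3$. We have $V\le M\le4\sigma^2+|h|\le5zS^2$, so~\eqref{eq:far} with $R=S\sqrt{5z}$ shows that the left side is $1-O(1/a)$. The same bound applies to $\Psi(h)$ if $\sigma^2+h\ge0$. If $\sigma^2+h<0$, then $z\le|h|\le\mu\le4\sigma^2$, and $\Psi(h)=1-e^{-\sigma^2}=1-O(1/a)$.

Now suppose that $z\le(\log a)^3$ and~\eqref{eq:near} holds. Set
\[
\ell=\lfloor\mu-\sigma^2\rfloor,\qquad W_0=\mu-\ell=\sigma^2+\Delta,\qquad W_1=W_0+h,\qquad R_i=\sqrt{1+W_i}.
\]
By~\eqref{eq:basic}, $0\le\Delta\le\min(1,2\mu^2/a)\le\mu\sqrt{2/a}\lesssim a^{-1/2}S^2$ and $\mu-\sigma^2\lesssim a^{-1/2}S^3$. By Lemma~\ref{lem:var}, $W_1\ge W_0/2$ and
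\[
|V-W_1|\lesssim a^{-1/2}S^2(1+z^2),\qquad M-V\lesssim a^{-1/2}S^3(1+z^2).
\]
Also $R_0\asymp S$ and $S\lesssim R_1\lesssim S\sqrt{1+z}$. Let $P',Q'$ be the laws $\Poi(W_1)$ and $\Poi(W_0)$, both translated by $\ell$. For large $a$, Proposition~\ref{prop:bern} and Lemma~\ref{lem:local}(iii) apply to $\pi$ and to $X_t$, and give
\[
\sum_y|\pi(y)-Q'(y)|\lesssim a^{-1/2},\qquad|p_t(x,y)-P'(y)|\lesssim a^{-1/2}(1+z^2)R_1^{-1}e^{-|y-M|/(4R_1)}.
\]

We remove the factor $1+z^2$ by means of~\eqref{eq:min}. We may assume $h\ne0$. Let $\bar W=h/\log(W_1/W_0)$, which lies between the geometric and the arithmetic mean of $W_0$ and $W_1$. Since $W_1\ge W_0/2$, we have $|W_1-\bar W|\ge3|h|/8$. For $y\ge\ell$ with $|y-M|\le|h|/4$, it follows that
\[
\log\frac{P'(y)}{Q'(y)}=\frac{(y-\ell-\bar W)h}{\bar W}\ge\frac{h^2}{8\bar W}\ge\frac{cz^2}{1+z}.
\]
The sum of $R_1^{-1}e^{-|y-M|/(4R_1)}$ over $|y-M|>|h|/4$ is $O(e^{-cz/\sqrt{1+z}})$. Points $y<\ell$ contribute nothing, since $Q'(y)=0$ there. Hence
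\[
\sum_y\big|\min(p_t(x,y),Q'(y))-\min(P'(y),Q'(y))\big|\lesssim a^{-1/2}(1+z^2)e^{-c\sqrt z}\lesssim a^{-1/2}.
\]
Thus $\TV{P_t(x,\cdot)-\pi}=\Theta(W_1,W_0)+O(a^{-1/2})$, and Lemma~\ref{lem:psi}(iv) finishes the proof.
\end{proof}

\subsection{The worst starting state}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $a$ is large. Note that $h_a=\theta^t(a-\mu)$ and $a-\mu\ge a/2$. If~\eqref{eq:near} fails, then $|h_a|/S>a^{1/4}/2$, and both $d(t)$ and $\Psi(h_a)$ are $1-O(a^{-1/2})$ by Proposition~\ref{prop:poisson}.

If~\eqref{eq:near} holds, that proposition and Lemma~\ref{lem:psi}(i) give
\[
d(t)=\max\{\Psi(h_0),\Psi(h_a)\}+O(a^{-1/2}).
\]
Here $h_0=-h_ap/(1-p)$ and $|h_0|\le a^{-1/4}\mu\le\sigma^2/2$. If $p\le1/3$, then $|h_a|\ge2|h_0|$, so $\Psi(h_0)\le\Psi(h_a)$ by Lemma~\ref{lem:psi}(i) and (ii). If $p>1/3$, then $\sigma^2\ge a/12$ and $|h_a|\ge|h_0|$, so $\Psi(h_0)\le\Psi(h_a)+O(a^{-1/2})$ by Lemma~\ref{lem:psi}(iii). This proves~\eqref{eq:general}.

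To see that the error is optimal, compare two instances of the $(n,k)$-model. In the first, $t=2$ and $\theta\sim n^{-1/4}$. In the second, $k=1$ and the time is chosen so that the two values of $\theta^t$ have ratio $1+O(1/n)$. By Theorem~\ref{thm:main}, the two distances differ by at least $cn^{-1/2}$. By~\eqref{eq:Theta} and $\max_jq_s(j)\lesssim s^{-1/2}$, the two values of $\Psi$ differ by $O(1/n)$. So the error in~\eqref{eq:general} is at least $cn^{-1/2}$ in one of the instances.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Part (a) follows from Lemma~\ref{lem:psi}(iii) and $\sigma\le\sqrt a$.

In (b), $\mu$ is bounded and $p\to0$. If $\theta<0$, then $a|\theta|^t\le4\mu^2/a\to0$, so the sign of $\theta^t$ does not matter. The claim follows because $\Theta(\nu+h,\nu)$ is continuous and tends to $1$ as $h\to\infty$, uniformly for bounded $\nu$.

For (c), suppose first that $a\to\infty$, and let $t\ge2$ vary with the model. Applying (a) and (b) along subsequences, we see that $d(t)\to0$ if $a|\theta|^t/S\to0$, and $d(t)\to1$ if $a|\theta|^t/S\to\infty$. This gives~\eqref{eq:tgen}. Since $a/S\ge\sqrt a\to\infty$ and $\tmix(1/4)\to\infty$, cutoff follows.

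For the converse we use the bounds
\[
\tfrac12|\theta|^t\le d(t)\le a\Big(\frac{1+\theta^2}2\Big)^t .
\]
The first holds for any eigenvalue other than $1$~\cite[Section~12.2]{LPW}. The second is path coupling, as in~\cite{NW,G}. The construction in the proof of Lemma~\ref{lem:spec}, with $j=1$, couples chains started at adjacent states so that their expected distance after one step is
\[
\E|w_1|=\frac{1+(1-2u)(1-2v)}2\le\frac{1+\theta^2}2,
\]
and $\calx$ has diameter $a$. Now suppose that $a$ is constant along a subsequence. Then $\tmix(1/4)=O_a(1/(1-|\theta|))$, which forces $|\theta|\to1$. Also $\tmix(\epsilon)\ge\log(1/(2\epsilon))/\log(1/|\theta|)$. For small fixed $\epsilon$ we therefore have $\tmix(\epsilon)\ge2\tmix(1/4)\ge2\tmix(1-\epsilon)$ eventually, and cutoff fails.
\end{proof}

\section{Separation and uniform distance}\label{sec:strong}

We return to the $(n,k)$-model, with $N=2n$. The norms of the $f_j$ are given by
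\[
D_j:=\frac1{\E_\pi f_j^2}=\binom Nj-\binom N{j-1};
\]
see~\cite{DS}. Thus
\begin{equation}\label{eq:expand}
\frac{p_t(x,y)}{\pi(y)}=\sum_{j=0}^nD_j\theta_j^tf_j(x)f_j(y).
\end{equation}
Each $f_j(x)$ is an eigenvalue of the chain with $x$ swaps, so $|f_j|\le1$ on $\calx$.

\subsection{A bound on all eigenvalues}

\begin{Proposition}\label{prop:eig}
Let $n\ge2$, $0\le k\le n$ and $1\le j\le n$. With $\theta=f_1(k)$ and $\delta=(1-\theta^2)/(N-2)$,
\begin{equation}\label{eq:eig1}
f_j(k)^2\le\Big(\theta^2+\frac jN(1-\theta^2)\Big)^j .
\end{equation}
For $j\ge2$ we also have
\begin{equation}\label{eq:eig2}
f_j(k)=\theta^j+O_j\big(\delta(|\theta|+\sqrt\delta)^{j-2}\big).
\end{equation}
\end{Proposition}

\begin{proof}
The polynomial $G(z_1,\dots,z_n)=\E\prod_{i\le n}(z_i+\frac12-\one_A(i))$ is symmetric and has degree one in each variable. On the diagonal it equals $(z-\frac12)^k(z+\frac12)^{n-k}$. By the Grace--Walsh--Szeg\H{o} theorem it has no zero in $\HH^n$. Substitute $z_i=z+\frac12-\one_B(i)$. By symmetry the result is the same for every $k$-set $B$, so it equals
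\[
\E\prod_{i\le n}(z+w_i)=\sum_{i=0}^n\binom ni\theta_iz^{n-i}.
\]
This real polynomial has no zero in $\HH$, so all its zeros are real. Differentiating $n-j$ times and using Rolle's theorem, we find real $y_1,\dots,y_j$ with
\[
\sum_{i=0}^j\binom ji\theta_iz^{j-i}=\prod_{i=1}^j(z+y_i).
\]
Comparing coefficients gives
\[
\prod y_i=\theta_j,\qquad\sum y_i=j\theta,\qquad\sum(y_i-\theta)^2=j(j-1)\delta .
\]
The inequality of arithmetic and geometric means, applied to the $y_i^2$, gives $\theta_j^2\le(\theta^2+(j-1)\delta)^j$. Since $(j-1)/(N-2)\le j/N$ for $j\le n$, this proves~\eqref{eq:eig1}. For~\eqref{eq:eig2}, expand $\prod(\theta+(y_i-\theta))$. The linear term vanishes, and $|y_i-\theta|\le j\sqrt\delta$.
\end{proof}

\subsection{Summing the expansion}

\begin{Lemma}\label{lem:sum}
Let $k$, $t\ge3$ and $y\in\calx$ depend on $n$, and put $\omega=f_1(y)$. Suppose that $\theta^t\to0$, $N\omega^2\to\infty$ and $N|\theta^t\omega|\le K$. Then
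\begin{gather}
D_j\theta_j^tf_j(y)-\frac{(N\theta^t\omega)^j}{j!}\to0\quad\text{for each fixed }j,\label{eq:term}\\
\lim_{J\to\infty}\limsup_{n\to\infty}\sum_{j\ge J}D_j|\theta_j^tf_j(y)|=0.\label{eq:tail}
\end{gather}
\end{Lemma}

\begin{proof}
For $\alpha\in(0,1/2]$ let
\[
H(\alpha)=\big(\theta^2+\alpha(1-\theta^2)\big)^{t/2}\big(\omega^2+\alpha(1-\omega^2)\big)^{1/2}.
\]
By~\eqref{eq:eig1}, $|\theta_j^tf_j(y)|\le H(j/N)^j$. Fix $J\ge1$. We shall use $1-\theta^2\le\log(1/\theta^2)$, and we distinguish two cases for each $n$.

If $|\theta|\ge N^{-2/5}$ and $|\theta|^t\ge N^{-2}$, then $t(1-\theta^2)/(N\theta^2)\le4N^{-1/5}\log N$. So $H(J/N)=(1+o(1))|\theta^t\omega|$, and~\eqref{eq:eig2} gives $\theta_J^tf_J(y)=(1+o(1))(\theta^t\omega)^J$.

In the remaining case $H(J/N)=o(1/N)$. Indeed, if $|\theta|<N^{-2/5}$, then $H(J/N)=O_J(N^{-6/5})$ because $t\ge3$. If $|\theta|\ge N^{-2/5}$ and $|\theta|^t<N^{-2}$, then
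\[
H(J/N)\le|\theta|^{t(1-J/(N\theta^2))}\le N^{-2+o(1)}.
\]
Since $|\theta^t\omega|\le H(J/N)$ and $D_J\sim N^J/J!$, we obtain~\eqref{eq:term} in both cases. We also obtain $NH(J/N)\le K+o(1)$.

As $D_j\le(eN/j)^j$, the $j$th term in~\eqref{eq:tail} is at most $(eH(\alpha)/\alpha)^j$ with $\alpha=j/N$. The function $\log(H(\alpha)/\alpha)$ is convex in $\log\alpha$, so on any interval it is largest at an endpoint. If $J>2eK$, then $eH(\alpha)/\alpha\le1/2$ at $\alpha=J/N$ for large $n$. We show that the sum in~\eqref{eq:tail} is then at most $2^{1-J}+o(1)$. Passing to subsequences, we may assume that $|\theta|$ is bounded away from $0$ or that $\theta\to0$.

If $|\theta|$ is bounded away from $0$, then $t(1-\theta^2)\ge\theta^2\log(\theta^{-2t})\to\infty$. Hence $H(1/2)\le e^{-t(1-\theta^2)/4}\to0$, and the $j$th term is at most $2^{-j}$ for all $J\le j\le n$.

If $\theta\to0$, then at $\alpha=1/100$ we have $eH(\alpha)/\alpha\le e/10+o(1)$. So the $j$th term is at most $2^{-j}$ for $J\le j\le N/100$. For larger $j$, \eqref{eq:eig1} gives $|\theta_j|\le(2/3)^{N/200}$. Taking $t=0$ and $x=y=k$ in~\eqref{eq:expand} shows that $\sum_jD_j\theta_j^2=1/\pi(k)$. This is $e^{o(N)}$ by Stirling's formula, since $k/n\to1/2$. As $t\ge3$, the terms with $j>N/100$ add up to at most $(2/3)^{N/200}e^{o(N)}=o(1)$.
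\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $L<\infty$, and apply Lemma~\ref{lem:sum} with $y=0$, where every $f_j$ equals $1$. On $\calx$ we have $|f_j|\le1$, and $f_j=f_1^j+O_j(1/n)$ by~\eqref{eq:eig2}. So~\eqref{eq:expand} gives~\eqref{eq:kernel}. The product $\theta^tf_1(x)f_1(y)$ has extreme values $\pm|\theta|^t$, and the two limits follow.

Suppose that $L=\infty$. It suffices to show that $\min_yp_t(0,y)/\pi(y)\to0$ and $\max_yp_t(0,y)/\pi(y)\to\infty$. Passing to a subsequence, assume that $\sqrt N|\theta|^t\to z\in[0,\infty]$.

If $z=\infty$, then $\TV{P_t(0,\cdot)-\pi}\to1$ by Section~\ref{sec:equal}, which implies both claims.

If $0<z<\infty$, then $V/\sigma^2\to1$ by~\eqref{eq:V}. By the central limit theorem for Bernoulli sums, $\mathrm{sign}(\theta^t)\sqrt Nf_1(X_t)$ converges in law to $\Nor(z,1)$ when $X_0=0$, and to $\Nor(0,1)$ in stationarity. The ratio of the masses that these limits give to $(-\infty,-K]$ tends to $0$ as $K\to\infty$. For $[K,\infty)$ it tends to $\infty$. Both claims follow.

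If $z=0$, fix a real $K\ne0$. The values of $N\theta^tf_1(y)$ form a grid of mesh $4|\theta|^t\to0$ with endpoints $\pm N|\theta|^t\to\pm\infty$. So we can choose $y$ with $N\theta^tf_1(y)\to K$. Then $Nf_1(y)^2\sim K^2/(N\theta^{2t})\to\infty$. Lemma~\ref{lem:sum} and~\eqref{eq:expand} give $p_t(0,y)/\pi(y)\to e^K$. Now let $K\to\pm\infty$.
\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
Number the positions in each urn, and perform a step by exchanging the balls in positions $A$ of the left urn with those in positions $B$ of the right urn. Fix $j\le a$ and $0\le x\le a-j$. For each $i\le j$, place one red and one white ball in the two positions numbered $i$, and let $e_i\in\{0,1\}$ indicate that the red one is on the left. Fill the other positions in a fixed way, with $x$ red balls on the left. Then
\[
X_0=x+\sum_{i\le j}e_i,\qquad X_1=X'+\sum_{i\le j}e_iw_i,
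\]
where $X'$ does not depend on the $e_i$.

Let $F$ be a monic polynomial of degree $j$. The mixed difference of $F(X_1)$ in $e_1,\dots,e_j$ equals $j!\,w_1\cdots w_j$. Taking expectations, the $j$th difference of $x\mapsto\E_xF(X_1)$ is the constant $j!\,\theta_j$. So the transition operator preserves polynomials of degree at most $j$ on $\calx$, and multiplies the coefficient of $x^j$ by $\theta_j$. The operator is self-adjoint in $L^2(\pi)$, so $f_j$ is an eigenfunction with eigenvalue $\theta_j$.

The formula for $\theta_2$ follows from $\mathrm{Cov}(\one_A(1),\one_A(2))=-u(1-u)/(m-1)$ and the analogous identity for $B$. In the $(n,k)$-model the chain moves from $0$ to $k$, so $\theta_j=\E_0f_j(X_1)=f_j(k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\zeta=s+i\tau$ with $|s|\le1$ and $|\tau|\le\pi$, and put $F(\zeta)=\E e^{\zeta(U-M)}$. A Bernoulli variable $\xi$ with parameter $q$ satisfies
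\[
\E e^{s(\xi-q)}\le1+s^2q(1-q),\qquad|\E e^{\zeta\xi}|^2=(\E e^{s\xi})^2-2q(1-q)e^s(1-\cos\tau).
\]
Multiplying over the summands of $U$, we get
\begin{equation}\label{eq:mgf}
|F(\zeta)|\le\exp\big(V(s^2-c\tau^2)\big).
\end{equation}
For a Poisson variable this is immediate from $F(\zeta)=\exp(V(e^\zeta-1-\zeta))$. Taking $\tau=0$ and $s=\pm1/R$ in Markov's inequality proves (i).

For (ii) and (iii), take $s=\pm1/(4R)$ with the sign of $y-M$. Fourier inversion gives
\[
\PP\{U=y\}=\frac1{2\pi}\int_{-\pi}^\pi e^{-\zeta(y-M)}F(\zeta)\,d\tau,\qquad|e^{-\zeta(y-M)}|=Rb(y).
\]
The same formula holds for $\PP\{\ell+Z=y\}$ with $F_2(\zeta)=\exp(W(e^\zeta-1-\zeta))$ in place of $F$. It holds for $g(y)$ with $F_1(\zeta)=\exp(W\zeta^2/2)$ and the integral taken over all real $\tau$. Since $R^2/2-1\le V\le3R^2/2$, the functions $F$ and $F_2$ are $O(e^{-cR^2\tau^2})$ for $|\tau|\le\pi$. When $W\ge1$, the same bound holds for $F_1$ and all real $\tau$. In particular, the range $|\tau|>1/4$ contributes $O(e^{-cR^2})$ to the integrals of $|F|$, $|F_1|$ and $|F_2|$.

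Let $\psi_q(\zeta)=\log(1+q(e^\zeta-1))-q\zeta$. On the disc $|\zeta|\le0.6$ this function is analytic in $\zeta$ and smooth in $q\in[0,1]$. It vanishes at $q=0$ and at $q=1$, so it is $O(q(1-q))$. Moreover $\psi_q(\zeta)-q(1-q)(e^\zeta-1-\zeta)$ is $O(q^2)$ on the disc, and vanishes to third order at $\zeta=0$. Apply Cauchy's estimates and sum over the parameters $p_i$ of $U$. For $|\tau|\le1/4$ this gives
\begin{align}
\log F(\zeta)&=\tfrac12V\zeta^2+\tfrac16\kappa\zeta^3+O(V|\zeta|^4),\label{eq:log1}\\
\log F(\zeta)&=V(e^\zeta-1-\zeta)+O\big((M-V)|\zeta|^3\big).\label{eq:log2}
\end{align}
The expansion~\eqref{eq:log1} also holds for Poisson $U$. We now use
\[
|e^\alpha-e^\beta|\le|\alpha-\beta|\max(|e^\alpha|,|e^\beta|)\qquad\text{and}\qquad\int|\zeta|^je^{-cR^2\tau^2}d\tau\lesssim R^{-j-1}\quad(j\le4).
\]
With~\eqref{eq:log1} they give
\[
\int_{|\tau|\le1/4}|F-F_1|\,d\tau\lesssim\frac{|V-W|}{R^3}+\frac{|\kappa|}{R^4}+\frac1{R^3}.
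\]
This bound absorbs $e^{-cR^2}$, which proves (ii). With~\eqref{eq:log2} they give
\[
\int_{|\tau|\le1/4}|F-F_2|\,d\tau\lesssim\frac{|V-W|}{R^3}+\frac{M-V}{R^4}.
\]
If $M-V\ge1/100$, this bound also absorbs $e^{-cR^2}$. If $M-V<1/100$, then every $p_i$ is less than $1/10$, so $|p_i(e^\zeta-1)|\le1/4$ for all $|\tau|\le\pi$. Expanding the logarithm shows that~\eqref{eq:log2} then holds on this whole range, and hence so does the last bound. In either case (iii) follows.
\end{proof}

\end{document}
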